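\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\out}{\Omega_{\rm out}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Critical Choquard equations without symmetry]{Infinitely many solutions for critical Choquard equations without symmetry: chains of bubbles along closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

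\begin{abstract}
We consider the critical Choquard equation
$$
-\Delta u+V(x)u=\big(|x|^{-\mu}\ast|u|^{p}\big)|u|^{p-2}u\quad\text{in }\R^N,\qquad p=\tfrac{2N-\mu}{N-2},
$$
with a bounded nonnegative $C^1$ potential, for $N\ge5$, $2<\mu<N$ and for $N=4$, $2\le\mu<4$. We prove that if the metric $V|dx|^2$ has a simple nondegenerate closed geodesic, then there are infinitely many positive solutions, with unbounded energies. No symmetry of $V$ is required. As a consequence, the same conclusion holds for a $C^1$-open and dense set of potentials whose gradient vanishes at infinity. We also extend the theorem of Gao, Moroz, Yang and Zhao on axisymmetric potentials from $N=6$, $\mu=4$ to all the exponents above. For $N\ge4$ this range of $\mu$ is optimal for solutions of the type constructed. The proofs combine a finite dimensional reduction, local Poho\v{z}aev identities and a retraction argument.
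\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Equations of Choquard type,
\begin{equation}\label{eq}
-\Delta u+V(x)u=\big(|x|^{-\mu}\ast|u|^{p}\big)|u|^{p-2}u\quad\text{in }\R^N,
\end{equation}
go back to Pekar's model of the polaron and to Choquard's model of a one-component plasma. Their variational theory began with Lieb \cite{Lieb} and Lions \cite{Lions}, and is surveyed in \cite{guide}. The admissible exponents $p$ are dictated by the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}, which we need in the following form.

\begin{Prop}\label{HLS}
For $0<\mu<N$ and $s=\frac{2N}{2N-\mu}$,
$$
\int_{\R^N}\int_{\R^N}\frac{|f(x)||g(y)|}{|x-y|^\mu}\,dx\,dy\le C(N,\mu)\|f\|_{L^s}\|g\|_{L^s}.
$$
\end{Prop}

From now on $p=\frac{2N-\mu}{N-2}$ is the upper critical exponent, $\nu=\frac{N-2}2$, and a \emph{potential} is a bounded nonnegative function $V\in C^1(\R^N)$. Solutions of \eqref{eq} are the critical points of
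$$
J(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+Vu^2\big)\,dx-\frac1{2p}\int_{\R^N}\int_{\R^N}\frac{|u(x)|^p|u(y)|^p}{|x-y|^\mu}\,dx\,dy
$$
in $\mathcal H=\{u\in D^{1,2}(\R^N):\int Vu^2<\infty\}$. For $V=0$ the positive solutions are the bubbles
$$
U_{z,\delta}(x)=\delta^{-\nu}U\Big(\frac{x-z}{\delta}\Big),\qquad U(x)=c_{N,\mu}(1+|x|^2)^{-\nu},
$$
see \cite{DY,GHPS}. Li, Liu, Tang and Xu \cite{LLTX} proved that they are nondegenerate for all $N\ge3$ and $0<\mu<N$.

Gao, Moroz, Yang and Zhao \cite{GMYZ} obtained infinitely many solutions of \eqref{eq} when $N=6$, $\mu=4$, $V=V(r,x'')$ with $x=(x',x'')\in\R^2\times\R^{N-2}$ and $r=|x'|$, and $r^2V$ has a critical point of nonzero degree at which it is positive. Caputo and Vaira \cite{CV} then considered radial potentials for $N\ge5$ and $0<\mu\le4$; we return to their work after Proposition \ref{sharp}. Cassani, Yang and Zhang \cite{CYZ} treated $V=0$ with an axisymmetric weight in the nonlinearity. In all these papers the bubbles sit at the vertices of a regular polygon, and the symmetry leaves a bounded number of parameters to be determined.

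Our purpose is to dispense with the symmetry. We assume that
\begin{equation}\label{range}
N\ge5\ \text{ and }\ 2<\mu<N,\qquad\text{or}\qquad N=4\ \text{ and }\ 2\le\mu<4,
\end{equation}
and we use the following condition on a potential $V_0$.
\begin{itemize}
\item[\textbf{(G)}] $V_0$ is positive and of class $C^2$ in an open set $\mathcal O\subset\R^N$, and the metric $V_0|dx|^2$ has a simple closed geodesic $\gamma:\R/\Z\to\mathcal O$ which is nondegenerate, that is, it has no nonzero periodic normal Jacobi field.
\end{itemize}

\begin{thm}\label{main}
Assume \eqref{range} and let $V_0$ satisfy $(G)$. There is $\eta>0$ such that for every potential $V$ with $\|V-V_0\|_{C^1(\mathcal O)}\le\eta$, and in particular for $V=V_0$, problem \eqref{eq} has a sequence of positive solutions $u_m\in\mathcal H$ with $J(u_m)\to+\infty$. If $N\ge5$, then $u_m\in H^1(\R^N)$.
\end{thm}

\begin{cor}\label{generic}
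Assume \eqref{range}. Let $\mathcal V$ be the set of potentials with $\nabla V(x)\to0$ as $|x|\to\infty$, with the uniform $C^1$ distance. For all $V$ in an open and dense subset of $\mathcal V$, problem \eqref{eq} has positive solutions of arbitrarily large energy.
\end{cor}

The example $V=0$ shows that the corollary does not hold for every $V\in\mathcal V$. If $V$ is axisymmetric, a circle $\{r=r_0,\ x''=x_0''\}$ on which $V>0$ has length $2\pi(r^2V)^{1/2}$ in the metric $V|dx|^2$. It is a geodesic exactly when $(r_0,x_0'')$ is a critical point of $r^2V$. Thus $(G)$ is the nonsymmetric counterpart of the hypothesis of \cite{GMYZ}. In the symmetric case we need neither $C^2$ regularity nor nondegeneracy.

\begin{thm}\label{axi}
Assume \eqref{range} and let $V=V(r,x'')$ be a potential. Suppose that $\mathcal D$ is a bounded open set with $\overline{\mathcal D}\subset\{(r,x''):r>0,\ V>0\}$, that $\nabla(r^2V)\ne0$ on $\partial\mathcal D$, and that $\deg(\nabla(r^2V),\mathcal D,0)\neq0$. Then the conclusion of Theorem \ref{main} holds for $V$.
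\end{thm}

For $N=6$ and $\mu=4$ this contains \cite[Theorem 1.2]{GMYZ}. It includes dimension four, and also the case $\mu>4$, in which $p<2$ and $J$ is not of class $C^2$.

The idea of taking the number of bubbles as the large parameter is due to Wei and Yan \cite{WY}. For the local equation
\begin{equation}\label{local}
-\Delta u+V(x)u=u^{\frac{N+2}{N-2}},
\end{equation}
it was applied to radial potentials by Chen, Wei and Yan \cite{CWY} when $N\ge5$ and by V\'etois and Wang \cite{VW} when $N=4$. Peng, Wang and Yan \cite{PWY} treated axisymmetric potentials. They introduced the degree condition and the use of local Poho\v{z}aev identities to locate the bubbles. For subcritical equations, long chains of spikes have been constructed without symmetry by Ao, Musso and Wei \cite{AMW}, del Pino, Wei and Yao \cite{DWY}, and Molle and Passaseo \cite{MP}. We know of no earlier result like Theorem \ref{main} for \eqref{local}, to which our proof also applies (Remark \ref{remlocal}).

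To describe the solutions, set
$$
n=\min\{\mu,N-2\},\qquad \ell(\delta)=\begin{cases}1,&N\ge5,\\ \log(1/\delta),&N=4,\end{cases}\qquad
\delta(m,t)=\begin{cases}(tm^n)^{-1/(n-2)},&N\ge5,\\ e^{-tm^2},&N=4.\end{cases}
$$
Then $\delta=\delta(m,t)$ is decreasing in $t>0$ and satisfies
\begin{equation}\label{balance}
\delta^2\ell(\delta)=t\,(m\delta)^n .
\end{equation}
Theorem \ref{main} follows from the next statement.

\begin{thm}\label{precise}
Assume \eqref{range} and $(G)$, and let $\|V-V_0\|_{C^1(\mathcal O)}$ be small enough. Then for every large $m$ problem \eqref{eq} has a solution
$$
u_m=\sum_{j=1}^mU_{z_j,\delta_j}+\phi_m,\qquad 0<u_m\le C\sum_{j=1}^mU_{z_j,\delta_j},
$$
with $z_j\in\mathcal O$ and $C^{-1}\le\delta_j/\delta(m,t_m)\le C$ for some $t_m\in[C^{-1},C]$. As $m\to\infty$,
$$
\delta(m,t_m)^\nu\|\phi_m\|_{L^\infty}\to0,\qquad \frac{J(u_m)}m\to\frac{p-1}{2p}\int_{\R^N}|\nabla U|^2 .
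$$
If $V=V_0$, then $t_m$ converges and there are $s_m\in\R$ such that, uniformly in $j$,
$$
z_j=\gamma(s_m+j/m)+o(1),\qquad \delta_j=\big(|\gamma'(s_m+j/m)|+o(1)\big)\,\delta(m,t_m).
$$
\end{thm}

The exponent $n$ has a simple origin. Two bubbles of width $\delta$ at distance $d$ interact through the Laplacian with strength $(\delta/d)^{N-2}$, and through the Riesz kernel with strength $(\delta/d)^\mu$. The stronger interaction has to be balanced by the potential energy, of order $\delta^2\ell(\delta)$. The following result makes this necessity precise when the Riesz interaction is the stronger one.

\begin{Prop}\label{sharp}
Let $N\ge4$, $0<\mu<N-2$, $K>1$, and let $V$ be a potential. Let $u\in\mathcal H$ be a positive solution of \eqref{eq}. Suppose that $|z|\le K$, $|z'-z|=4d$, $0<2\delta\le d\le\frac12$, and
$$
K^{-1}U_{z,\delta}\le u\le KU_{z,\delta}\ \text{ in }B(z,3d),\qquad u\ge K^{-1}U_{z',\delta}\ \text{ in }B(z',\delta).
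$$
Then $(\delta/d)^\mu\le C\big(\delta^2\ell(\delta)+(\delta/d)^{N-2}\big)$, where $C=C(N,\mu,K,V)$.
\end{Prop}

If $N\ge4$ and \eqref{range} fails, this inequality is incompatible with $d\to0$ and $\delta/d\to0$. In this sense \eqref{range} is optimal for chains of bubbles. We make no claim about solutions of other shapes.

The theorem of \cite{CV} is stated for all $0<\mu\le4$, and its proof uses widths of order $m^{-(N-2)/(N-4)}$. This agrees with our scale when $\mu\ge N-2$. When $\mu<N-2$, the Riesz interaction dominates, and it does not appear in the energy expansion of \cite{CV}. Proposition \ref{sharp} shows that no solution is then pointwise comparable to a polygon of bubbles of those widths. In particular, we do not recover the statement of \cite{CV} for $\mu\le2$.

We now indicate the main difficulties. Without symmetry the reduced problem has $(N+1)m$ unknowns. Long-wave deformations of the chain cost $m^{-2}$ times less energy than short-wave ones, and the relative error in the energy expansion is in general larger than $m^{-2}$. We therefore apply Poho\v{z}aev identities to whole arcs of the chain. They show that the error has a discrete divergence structure, for which a relative error $o(1)$ suffices. This in turn requires only an $o(1)$ pointwise control of the solution by the sum of the bubbles, in the spirit of Druet, Hebey and Robert \cite{DHR} and Premoselli \cite{Pre}. As in \cite{DWY}, we study the reduced problem by Fourier analysis along the chain. Since we control only first derivatives of the reduced energy, and the chain can slide along $\gamma$, we find the critical point by Wa\.zewski's retraction method (see \cite{Con}).

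Section 2 collects estimates for sums of bubbles. The reduction is carried out in Section 3. In Section 4 we compute the gradient of the reduced energy and prove Proposition \ref{sharp}. The existence results are proved in Section 5.

\section{Preliminary results}

We write $I(x)=|x|^{-\mu}$ and $F(u)=(I\ast|u|^p)|u|^{p-2}u$, and $\Gamma$ denotes the fundamental solution of $-\Delta$. For $i,j\in\Z_m$, $|i-j|$ is the cyclic distance. Except in the proof of Proposition \ref{sharp}, we assume \eqref{range}.

Fix $K>1$. A \emph{chain} is a family $\bq=(z_j,\delta_j)_{j\in\Z_m}$ such that, for some $\delta=\delta(m,t)$ with $K^{-1}<t<K$,
\begin{equation}\label{chain}
|z_j|<K,\qquad K^{-1}|i-j|<m|z_i-z_j|<K|i-j|\quad(i\ne j),\qquad K^{-1}<\delta_j/\delta<K .
\end{equation}
The chains form an open set $\mathcal C_m$. We always take $m$ large. Constants $c,C$, the relation $\asymp$, and the symbol $o(1)$ as $m\to\infty$ are uniform over $\mathcal C_m$. Put $\varepsilon=m\delta$. By \eqref{balance}, $\varepsilon$ is bounded by a negative power of $m$.

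We have $m\le C\delta^{-\tau}$, where $\tau=\frac{n-2}n\le\frac{N-4}{N-2}$ if $N\ge5$ and $\tau=\frac14$ if $N=4$. Since $p-1\le\frac N{N-2}$,
$$
\vartheta:=\tau(p-1)\in(0,1),\qquad \sigma:=2-2\vartheta\in(0,2).
$$
Let $U_j=U_{z_j,\delta_j}$, $\Omega_j=B(z_j,\frac1{8Km})$, $\out=\R^N\setminus\bigcup_j\Omega_j$, and
\begin{gather*}
W_0=\sum_jU_j,\qquad \rho(x)=\min_j|x-z_j|,\qquad \kappa=1+m\min\{\rho,1\},\\
S_b(x)=\sum_j\Big(1+\frac{|x-z_j|}\delta\Big)^{-b},\qquad \Theta=\delta^{-\nu-2}S_{N+\sigma}.
\end{gather*}
Thus $W_0\asymp\delta^{-\nu}S_{N-2}$. The first lemma is standard; see for instance \cite[Section 3]{LLTX}.

\begin{lem}\label{conv}
If $0<a<N$, $a+b>N$ and $b\ne N$, then $|x|^{-a}\ast(1+|x|)^{-b}\le C(1+|x|)^{-\min\{a,\,a+b-N\}}$.
\end{lem}

\begin{lem}\label{sums}
\begin{enumerate}
\item[(i)] $S_b\asymp\kappa\,(1+\rho/\delta)^{-b}$ for $b>1$. In $\Omega_j$ we have $0\le W_0-U_j\le C\delta^\nu m^{N-2}\le CU_j$.
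\item[(ii)] $F(W_0)+|\Delta W_0|\le C\Theta$.
\item[(iii)] $\Gamma\ast(\Theta\one_{\{\rho\ge R\delta\}})\le C(1+R)^{-\sigma/2}W_0$ for all $R\ge0$.
\item[(iv)] Consider a sequence of chains with $m\to\infty$, indices $j=j_m$, and functions $|f_m|\le CW_0^p$. If $\delta_j^{p\nu}f_m(z_j+\delta_j\cdot)\to f$ locally uniformly, then $\delta_j^{\mu/2}(I\ast f_m)(z_j+\delta_j\cdot)\to I\ast f$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $z_i$ is a centre nearest to $x$, then $\delta+|x-z_j|\asymp\delta+\rho(x)+|i-j|/m$. Sum over $j$ and use $m\delta\le1$.

(ii) We have $\kappa\le C(1+\rho/\delta)^\tau$, so $\kappa^{p-1}\le C(1+\rho/\delta)^{\vartheta}$. By (i),
\begin{equation}\label{W0p}
W_0^{p-1}\le C\delta^{-(p-1)\nu}(1+\rho/\delta)^{\vartheta-(N+2-\mu)},\qquad
W_0^p\le C\delta^{-p\nu}S_{2N-\mu-\vartheta}\le C\delta^{-p\nu}S_{N-\vartheta}.
\end{equation}
Lemma \ref{conv} gives $I\ast W_0^p\le C\delta^{-\mu/2}S_{\mu-\vartheta}$. Since $\mu-\vartheta>1$, (i) yields
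$$
F(W_0)\le C\delta^{-\nu-2}\kappa\,(1+\rho/\delta)^{-(N+2-2\vartheta)}\le C\Theta.
$$
Also $0<-\Delta W_0\le C\delta^{-\nu-2}S_{N+2}$.

(iii) On $\{\rho\ge R\delta\}$ we have $S_{N+\sigma}\le(1+R)^{-\sigma/2}S_{N+\sigma/2}$. Apply Lemma \ref{conv} to each term.

(iv) Let $|x-z_j|\le R\delta/2$ with $R\ge1$ fixed. By \eqref{W0p}, the region $|y-z_j|\ge R\delta$ contributes at most $CR^{\vartheta-\mu}+C\varepsilon^{\mu-\vartheta}$ to $\delta^{\mu/2}(I\ast|f_m|)(x)$. The first bound comes from the $j$-th term of $S_{N-\vartheta}$, and the second from the other terms, by Lemma \ref{conv}. Let $m\to\infty$ and then $R\to\infty$.
\end{proof}

Put $\psi_0=\nu U+x\cdot\nabla U$ and $\psi_l=\partial_lU$ for $1\le l\le N$. These functions solve the linearized equation $-\Delta v=F'(U)v$, where
$$
F'(u)v=p\big(I\ast(u^{p-1}v)\big)u^{p-1}+(p-1)(I\ast u^p)u^{p-2}v\qquad(u>0).
$$
The next lemma is the main theorem of \cite{LLTX}.

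\begin{lem}\label{nondeg}
Let $N\ge3$ and $0<\mu<N$. Every bounded solution of $-\Delta v=F'(U)v$ in $\R^N$ that vanishes at infinity is a linear combination of $\psi_0,\dots,\psi_N$.
\end{lem}

\section{Finite-dimensional reduction}

Let $G$ be the Green function of $-\Delta+V$ in $\R^N$, and let $\cG f=\int G(\cdot,y)f(y)\,dy$. The operator $\cG$ is bounded from $L^{2N/(N+2)}$ to $\mathcal H$. Let $\cB=B(0,K+1)$ and $\cB'=B(0,K+2)$. By the maximum principle, $G$ lies between the fundamental solutions of $-\Delta+\sup V$ and of $-\Delta$. Hence $0<G\le\Gamma$, $G\ge c\Gamma$ on $\cB'\times\cB'$, and $G/\Gamma\to1$ uniformly as $|x-y|\to0$. Define
$$
W_1=\cG(-\one_{\cB}\Delta W_0),\qquad w_1=I\ast W_1^p .
$$

\begin{lem}\label{W1}
We have $0<W_1\le W_0$ in $\R^N$, $W_1\ge cW_0$ in $\cB'$, and $W_1=(1+o(1))W_0$ in $\{\rho\le R/m\}$ for each fixed $R$. Moreover, $I\ast W_0^p\le Cw_1$.
\end{lem}

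\begin{proof}
Since $\rho\ge1$ outside $\cB$, Lemma \ref{sums} gives $\Gamma\ast(-\one_\cB\Delta W_0)=(1-o(1))W_0$. The first two claims follow from the bounds on $G$.

Let $|x-z_i|\le R/m$ and fix $R'\ge1$ large. As in Lemma \ref{sums}(iii), $\Gamma\ast(-\one_{\Omega_j}\Delta U_j)=(1-o(1))U_j$. Since $G/\Gamma\to1$ on the diagonal, $W_1(x)\ge(1-o(1))\sum_{|j-i|\le R'}U_j(x)$. The omitted bubbles add up to at most $C_RR'^{\,3-N}W_0(x)$. Letting $R'\to\infty$ proves the third claim.

Outside $\cB'$ we have $W_0\le Cm\delta^\nu|x|^{2-N}$. This region therefore contributes at most $C(m\delta^\nu)^p(1+|x|)^{-\mu}$ to $I\ast W_0^p$. That quantity is at most $Cw_1$, because $W_1\ge cm\delta^\nu$ in $\cB$.
\end{proof}

We now choose the approximate solution $W$ and a weight $\omega$. If $\mu\le4$, we take $W=W_1$ and $\omega=W_0$. If $\mu>4$, the power $u^{p-1}$ is sublinear and the approximation has to be accurate at infinity as well. In that case we let $W=\omega$ be the limit of the increasing sequence
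$$
W^{(0)}=W_1,\qquad W^{(k+1)}=W_1+\cG\big(\one_{\cB^c}\,w_1\,(W^{(k)})^{p-1}\big).
$$
By induction and Lemma \ref{sums}, $W^{(k)}\le W_1+C\delta^{\sigma/2}W_0\le2W_0$. Thus $W_1\le W\le W_1+o(W_0)$ in both cases. By Lemma \ref{W1},
\begin{equation}\label{sub}
I\ast W^p=(1+o(1))w_1,\qquad \cG(\one_{\cB^c}w_1W^{p-1})=W-W_1\le W\qquad\text{if }\mu>4 .
\end{equation}
Let $\mathcal X$ be the Banach space of continuous functions with $\|\phi\|_*=\sup_{\R^N}|\phi|/\omega<\infty$.

If $f$ is bounded and vanishes outside $\cB$, then $\cG f$ and $W_1$ solve $(-\Delta+V)v=0$ outside $\overline\cB$ and tend to $0$ at infinity. The maximum principle and Lemma \ref{W1} give
\begin{equation}\label{dom}
\|\cG f\|_*\le C\sup_{\cB'}|\cG f|/W_0 .
\end{equation}
Call a family of functions $f$ \emph{negligible} if $|f|\le C\Theta$ and $\delta^{\nu+2}\sup_{\{\rho\le R\delta\}}|f|\to0$ for each fixed $R$. By Lemma \ref{sums}(iii) and \eqref{dom},
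\begin{equation}\label{negl}
\cG|f|=o(W_0)\quad\text{and}\quad\|\cG(\one_\cB|f|)\|_*=o(1)\qquad\text{if $f$ is negligible.}
\end{equation}

\begin{lem}\label{error}
The map $T=\cG\circ F$ satisfies $\|W-T(W)\|_*=o(1)$. It is of class $C^1$ from $\{\|u-W\|_*<\frac12\}$ to $\mathcal X$, and $T'$ has a bound and a modulus of continuity independent of $m$ and $\bq$.
\end{lem}

\begin{proof}
By Lemmas \ref{sums} and \ref{W1} and the equation $-\Delta U=F(U)$, the function $-\Delta W_0-F(W)$ is negligible. By \eqref{negl}, it remains to consider the sources outside $\cB$. For $\mu\le4$ they give $\cG(\one_{\cB^c}F(W))=o(W_0)$. For $\mu>4$ they give $\cG(\one_{\cB^c}(I\ast W^p-w_1)W^{p-1})$, which is $o(W)$ by \eqref{sub}.

On the given ball, $u/\omega$ takes values in a fixed compact interval, which is contained in $(0,\infty)$ if $p<2$. On that interval the functions $|s|^p$ and $|s|^{p-2}s$ are $C^{1,\alpha}$ for some $\alpha>0$. Hence
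$$
|F'(u)\phi|\le C\|\phi\|_*F(\omega),\qquad |(F'(u)-F'(v))\phi|\le C\|u-v\|_*^\alpha\|\phi\|_*F(\omega).
$$
Finally $\cG F(\omega)\le C\omega$, by Lemma \ref{sums} if $\mu\le4$ and by the first assertion if $\mu>4$.
\end{proof}

Fix a radial function $\chi_*\in C_c^\infty(B(0,1))$ with $\chi_*\ge0$ and $\chi_*\not\equiv0$. For $0\le l\le N$ put
$$
Z_l=\chi_*\psi_l,\qquad Z_{j,l}(x)=\delta_j^{-\nu-2}Z_l\Big(\frac{x-z_j}{\delta_j}\Big).
$$
The matrix $(\int Z_l\psi_k)$ is positive definite. For $c=(c_{j,l})\in\R^{m(N+1)}$, with the maximum norm, define
$$
\mathcal F(u,c)=\Big(u-T(u)-\sum_{j,l}c_{j,l}\,\cG Z_{j,l},\ \Big(\int Z_{j,l}u-\int Z_lU\Big)_{j,l}\Big)\in\mathcal X\times\R^{m(N+1)}.
$$
By \eqref{dom}, $\|\sum c_{j,l}\cG Z_{j,l}\|_*\le C|c|$. By Lemmas \ref{W1} and \ref{error}, $\mathcal F(W,0)=o(1)$.

\begin{lem}\label{linear}
The operator $\mathcal F'(W,0)$ is invertible, and its inverse is bounded independently of $m$ and $\bq$.
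\end{lem}

\begin{proof}
We first prove the a priori bound. Suppose that along a sequence $m\to\infty$ we have $\|\phi\|_*+|c|=1$ and $\mathcal F'(W,0)(\phi,c)=(h,g)\to0$. Then
$$
(-\Delta+V)(\phi-h)=F'(W)\phi+\sum c_{j,l}Z_{j,l},\qquad |F'(W)\phi|\le C\Theta .
$$
Choose any indices $j=j_m$. By elliptic estimates and Lemma \ref{sums}(iv), along a subsequence $c_{j,l}\to c_l$ and $\delta_j^\nu\phi(z_j+\delta_j\cdot)\to v$ locally uniformly, where
$$
|v|\le CU,\qquad -\Delta v-F'(U)v=\sum_lc_lZ_l,\qquad \int Z_lv=0\quad(0\le l\le N).
$$
Testing with the $\psi_k$ gives $c_l=0$, and then Lemma \ref{nondeg} gives $v=0$. Since the indices were arbitrary, $|c|\to0$ and $F'(W)\phi$ is negligible. Hence $\|\phi\|_*\to1$, while $\phi=o(W_0)$ by \eqref{negl}. This is a contradiction if $\mu\le4$.

If $\mu>4$, Lemma \ref{W1} now gives $I\ast(W^{p-1}|\phi|)=o(w_1)$. Therefore $|F'(W)\phi|\le(p-1+o(1))w_1W^{p-1}$. Using \eqref{negl} for the sources in $\cB$ and \eqref{sub} for those outside, we get $\|\phi\|_*\le p-1+o(1)$. This is a contradiction because $p<2$.

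It remains to show that $\mathrm{Id}-T'(W)$ is Fredholm of index zero. Fix $m$ and $\bq$, and let $0\le\chi_R\le1$ be a compactly supported cut-off equal to $1$ in $B(0,R)$. The operator $\chi_RT'(W)$ is compact, by elliptic estimates. We claim that $\|T'(W)(1-\chi_R)\|<1$ for large $R$.

For $\mu\le4$, the function $F'(W)((1-\chi_R)W_0)$ is bounded by $C\Theta$ and tends to $0$ locally uniformly as $R\to\infty$. So the norm tends to $0$ by Lemma \ref{sums}(iii). For $\mu>4$, Lemma \ref{conv} shows that $I\ast((1-\chi_R)W^p)/w_1\to0$ uniformly. So the upper limit of the norm is at most $(p-1)\|T(W)\|_*<1$.

Thus $\mathrm{Id}-T'(W)(1-\chi_R)$ is invertible, and hence so is $\mathrm{Id}-(1-\chi_R)T'(W)$. The latter differs from $\mathrm{Id}-T'(W)$ by a compact operator.
\end{proof}

\begin{lem}\label{nonlinear}
There is $r_*>0$ such that for all large $m$ and all $\bq\in\mathcal C_m$ the equation $\mathcal F(u,c)=0$ has exactly one solution $(u_\bq,c_\bq)$ with $\|u-W\|_*+|c|\le r_*$. It satisfies $\|u_\bq-W\|_*+|c_\bq|=o(1)$, and $\bq\mapsto u_\bq$ is of class $C^1$ from $\mathcal C_m$ to $\mathcal H$.
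\end{lem}

\begin{proof}
Existence, uniqueness and the estimate follow from Lemmas \ref{error} and \ref{linear} by the contraction principle.

Fix $\bq_0$ and work in its space $\mathcal X$. The map $\mathcal F$ depends on $\bq$ only through the $Z_{j,l}$, and it does so smoothly. The implicit function theorem gives a $C^1$ branch of zeros through $(u_{\bq_0},c_{\bq_0})$. As $\bq\to\bq_0$, the ratios $W_{0,\bq}/W_{0,\bq_0}$ and $W_{1,\bq}/W_{1,\bq_0}$ tend to $1$ uniformly. If $\mu>4$ and the second ratio lies in $[s^{-1},s]$, then induction on $k$ shows that $W^{(k)}_\bq/W^{(k)}_{\bq_0}$ lies between $s^{-p/(2-p)}$ and $s^{p/(2-p)}$. So $W_\bq/W_{\bq_0}\to1$ uniformly in all cases. By uniqueness, the branch coincides with $(u_\bq,c_\bq)$ near $\bq_0$.

Finally, $u_\bq=\cG(F(u_\bq)+\sum c_{j,l}Z_{j,l})$. The source is $C^1$ in $\bq$ with values in $L^{2N/(N+2)}$, by the bounds in the proof of Lemma \ref{error}.
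\end{proof}

For $u=u_\bq$ and each fixed $R$, we have obtained
\begin{equation}\label{uest}
|u|\le CW_0\ \text{ in }\R^N,\qquad u\ge cW_0\ \text{ in }\cB',\qquad u=(1+o(1))W_0\ \text{ in }\{\rho\le R/m\}.
\end{equation}
By elliptic estimates, $\delta_j^\nu u(z_j+\delta_j\cdot)\to U$ in $C^1_{\rm loc}$, uniformly in $j$. Define the reduced energy and the residual by
$$
\Phi(\bq)=J(u_\bq),\qquad \mathcal R=-\Delta u+Vu-F(u)=\sum_{j,l}c_{j,l}Z_{j,l}.
$$
We write $d\Phi[v,h]$ for the derivative of $\Phi$ along the variation $\dot z_j=v_j$, $\dot\delta_j=h_j\delta_j$.

\begin{lem}\label{reduced}
We have
\begin{equation}\label{dPhi}
d\Phi[v,h]=-\sum_j\int_{\Omega_j}\mathcal R\,\Big(\big(v_j+h_j(x-z_j)\big)\cdot\nabla u+\nu h_ju\Big)dx .
\end{equation}
If $\bq$ is a critical point of $\Phi$, then $u=u_\bq$ is a positive solution of \eqref{eq}, with
$$
\delta^\nu\|u-W_0\|_{L^\infty}=o(1),\qquad J(u)=m\Big(\frac{p-1}{2p}\int|\nabla U|^2+o(1)\Big),
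$$
and $u\in H^1(\R^N)$ if $N\ge5$.
\end{lem}

\begin{proof}
Since $\int Z_{j,l}u_\bq$ does not depend on $\bq$, we have $\dot\Phi=\sum c_{j,l}\int Z_{j,l}\dot u=-\sum c_{j,l}\int u\dot Z_{j,l}$. Here
$$
\dot Z_{j,l}=-\big(v_j+h_j(x-z_j)\big)\cdot\nabla Z_{j,l}-(\nu+2)h_jZ_{j,l}.
$$
An integration by parts gives \eqref{dPhi}. At a critical point, rescaling \eqref{dPhi} gives $\sum_lc_{j,l}(\int Z_l\psi_k+o(1))=0$ for all $j$ and $k$. Hence $c=0$.

If $\mu>4$, then $u\ge W/2>0$. If $\mu\le4$, then $u_-$ vanishes in $\cB'$ and $p\ge2$, so
$$
u_-\le\cG(F(u)_-)\le C\|u_-\|_*\,\cG(\one_{\cB^c}\Theta)=o(1)\|u_-\|_*W_0 .
$$
Thus $u_-=0$ and $u=\cG F(u)>0$. The remaining assertions follow from \eqref{uest}, the identity $J(u)=\frac{p-1}{2p}\int F(u)u$, the bound $\int_{\{\rho\ge R\delta\}}\Theta W_0\le CmR^{-\sigma}$, and the fact that $W_0\in L^2$ for $N\ge5$.
\end{proof}

\section{Local Poho\v{z}aev identities}

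For a vector field $X(x)=e+h(x-z)$, with $e,z\in\R^N$ and $h\in\R$, put
$$
\Lambda u=X\cdot\nabla u+\nu hu,\qquad \Pi(u)=(\Lambda u)\nabla u-\tfrac12|\nabla u|^2X .
$$
A direct computation gives $\operatorname{div}\Pi(u)=\Delta u\,\Lambda u$. The following is a version, with a cut-off, of the identities used in \cite{PWY,GMYZ}.

\begin{lem}\label{poho}
Let $0<\mu<N$, let $\chi$ be Lipschitz with compact support, and let $u\in\mathcal H$ be of class $C^1\cap W^{2,2}$ near $\supp\chi$. Put $f=|u|^p$ and $w=I\ast f$. Then
$$
-\int\chi\,\big(-\Delta u+Vu-F(u)\big)\Lambda u=\mathcal P_1+\mathcal P_2+\mathcal P_3+\mathcal P_4,
$$
where
\begin{align*}
\mathcal P_1&=-\int\nabla\chi\cdot\Pi(u),&
\mathcal P_2&=\int\Big(\chi\big(hV+\tfrac12X\cdot\nabla V\big)+\tfrac12VX\cdot\nabla\chi\Big)u^2,\\
\mathcal P_3&=-\frac1p\int wf\,X\cdot\nabla\chi,&
\mathcal P_4&=\frac\mu{2p}\iint k(x,y)\frac{f(x)f(y)}{|x-y|^\mu}\,dx\,dy,
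\end{align*}
and
$$
k(x,y)=\big(\chi(x)-\chi(y)\big)\frac{(X(x)+X(y))\cdot(x-y)}{2|x-y|^2}.
$$
\end{lem}

\begin{proof}
The terms $\mathcal P_1$ and $\mathcal P_2$ come from $\int\chi\Delta u\,\Lambda u$ and $-\int\chi Vu\Lambda u$ by integration by parts. Next,
$$
\int\chi F(u)\Lambda u=\frac1p\int\chi w\Big(X\cdot\nabla f+\big(N-\tfrac\mu2\big)hf\Big).
$$
Integrate by parts and symmetrize in $x$ and $y$. This gives $\mathcal P_3$ plus a double integral of the form $\mathcal P_4$, with kernel
$$
\frac{(\chi(x)X(x)-\chi(y)X(y))\cdot(x-y)}{|x-y|^2}-h\,\frac{\chi(x)+\chi(y)}2=k(x,y).
$$
To justify the computation, replace $I$ by $(|x|^2+s^2)^{-\mu/2}$ and let $s\to0$. Dominated convergence applies by Proposition \ref{HLS}, since $\chi X$ is Lipschitz.
\end{proof}

The next proposition is the central estimate. Its point is that the factor $m$ in the error multiplies only the differences $v_{j+1}-v_j$.

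\begin{Prop}\label{gradient}
There are constants $B_1,B_2>0$, depending only on $N$ and $\mu$, with the following property. Let
$$
\Phi_0(\bq)=B_1\ell(\delta)\sum_jV(z_j)\delta_j^2-B_2\sum_{i<j}\frac{(\delta_i\delta_j)^{n/2}}{|z_i-z_j|^n},
$$
where $\ell(\delta)$ is treated as a constant under differentiation. Then
$$
\big|d\Phi[v,h]-d\Phi_0[v,h]\big|\le o(\varepsilon^n)\sum_j\big(|h_j|+|v_j|+m|v_{j+1}-v_j|\big).
$$
\end{Prop}

\begin{proof}
We have $v=v_1+\sum_{j=1}^{m-1}(v_{j+1}-v_j)\one_{\{j+1,\dots,m\}}$ and $m|v_1|\le\sum_j(|v_j|+m|v_{j+1}-v_j|)$. By linearity, it suffices to prove a uniform error bound $o(\varepsilon^n)$ for two kinds of variation:
\begin{enumerate}
\item[(a)] $v=0$ and $h_j=\one_A(j)$, where $A=\{i\}$. Here we take $X=x-z_i$.
\item[(b)] $h_j=0$ and $v_j=\one_A(j)e/m$, where $|e|=1$ and $A$ is an arc of $\Z_m$, possibly all of it. Here we take $X=e/m$.
\end{enumerate}

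\emph{Step 1: the cut-off.} Let $d_A$ and $d'$ be the distances to $\{z_j:j\in A\}$ and to $\{z_j:j\notin A\}$, with $d'=\infty$ if $A=\Z_m$. Put $\chi=\chi_0\,\chi_1(d_A/d')$. Here $\chi_0\in C_c^\infty(\cB)$ equals $1$ in $B(0,K+\frac12)$, the smooth function $\chi_1$ equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty]$, and both take values in $[0,1]$. Then $\chi=\one_A(j)$ in $\Omega_j$. By \eqref{dPhi} and Lemma \ref{poho},
$$
d\Phi[v,h]=\mathcal P_1+\mathcal P_2+\mathcal P_3+\mathcal P_4 .
$$

Let $D(x)$ be $1/m$ plus the distance from $x$ to the centres at the two ends of $A$; if $A=\Z_m$, use any one centre. A shortest arc from an index in $A$ to an index outside $A$ contains an end of $A$. So \eqref{chain} gives $d_A+d'\ge cD$. In case (a), $\supp\chi\subset B(z_i,K/m)$. Consequently, in both cases,
\begin{equation}\label{cut}
|\nabla\chi|\le C/D,\qquad cD\le\rho\le D\le C\ \text{ on }\supp\nabla\chi,\qquad |X|\le C/m\ \text{ on }\supp\chi .
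\end{equation}
By Lemma \ref{sums}(i), in any region $\{\rho\ge c/m\}$,
\begin{equation}\label{outer}
W_0\le C\delta^\nu m\rho^{3-N},\qquad \Theta\le C\rho^{-2}(\delta/\rho)^\sigma W_0 .
\end{equation}
For $c/m\le s\le r$, the set $\{\rho\le s,\ D\le r\}$ is covered by $Cr/s$ balls of radius $Cs$. Its measure is therefore at most $Crs^{N-1}$. Summing over dyadic $s$ and $r$, we obtain
\begin{equation}\label{dyadic}
\int_{\cB\cap\out}W_0^2\le C\varepsilon^{N-2},\qquad
m^N\int_{\out}(mD)^{-a}(m\rho)^{-b}\le C\quad\text{if }a>1,\ a+b>N .
\end{equation}

\emph{Step 2: the term $\mathcal P_1$.} Let $b_j=\delta_j^\nu\int F(U)$ and $H=\sum_jb_j\Gamma(\cdot-z_j)$. Then $H=(1+o(1))W_0$ in $\{\rho\ge c/m\}$. In that region $\Delta H=0$ and $|\Delta u|\le C(W_0+\Theta)$. By \eqref{cut}, \eqref{outer} and interior gradient estimates,
$$
|\nabla\chi|\,\big(|\Pi(u)|+|\Pi(H)|\big)\le C\delta^{N-2}mD^{3-2N}.
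$$
The integral of the right side over $\{D\ge R/m\}$ is at most $C\varepsilon^{N-2}R^{3-N}$. On $\supp\nabla\chi\cap\{D\le R/m\}$, \eqref{uest} and the same gradient estimates give
$$
u-H=o(\delta^\nu m^{N-2}),\qquad \nabla(u-H)=o(\delta^\nu m^{N-1}).
$$
Since $N\ge4$ and $R$ is arbitrary, $\mathcal P_1=-\int\nabla\chi\cdot\Pi(H)+o(\varepsilon^{N-2})$.

By the divergence theorem, $-\int\nabla\chi\cdot\Pi(H)$ is the sum over $j\in A$ of the outward fluxes of $\Pi(H)$ through small spheres about $z_j$. Write $H=b_j\Gamma(\cdot-z_j)+H_j$. The flux of $\Pi(\Gamma(\cdot-z_j))$ is zero by direct computation. The flux of $\Pi(H_j)$ is zero because $H_j$ is harmonic near $z_j$. The mixed terms give $-b_j(\Lambda H_j)(z_j)$. Hence, up to $o(\varepsilon^{N-2})$, $\mathcal P_1$ is the derivative of
\begin{equation}\label{int1}
-\sum_{i<j}b_ib_j\Gamma(z_i-z_j).
\end{equation}

\emph{Step 3: the term $\mathcal P_2$.} By \eqref{uest} and Lemma \ref{sums}(i),
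$$
\int_{\Omega_j}u^2=(2B_1+o(1))\,\delta_j^2\,\ell(\delta).
$$
Here $2B_1=\int U^2$ if $N\ge5$. If $N=4$, then $2B_1=c_{4,\mu}^2|\mathbb S^3|$, because $\log(1/\varepsilon)=(1+o(1))\ell(\delta)$.

The part of $\mathcal P_2$ containing $\nabla\chi$ is bounded by $C\delta^{N-2}m\int_{\cB}D^{5-2N}\le C\varepsilon^{N-2}/m$. The rest of the integral over $\out$ is $O(\varepsilon^{N-2}/m^2)$ in case (a), by \eqref{outer}, and $O(\varepsilon^{N-2}/m)$ in case (b), by \eqref{dyadic}. Now $\nabla V$ is uniformly continuous in $\cB$, and $\delta^2\ell(\delta)\asymp\varepsilon^n$. So, up to $o(\varepsilon^n)$, $\mathcal P_2$ is the derivative of $B_1\ell(\delta)\sum_jV(z_j)\delta_j^2$.

\emph{Step 4: the terms $\mathcal P_3$ and $\mathcal P_4$.} In $\out$, \eqref{outer} and $2N-4\ge N$ give
$$
wf\le C\Theta W_0\le Cm^N\varepsilon^{N-2+\sigma}(m\rho)^{-N-\sigma}.
$$
Also $mD\le Cm\,(m\rho)$ there. Apply \eqref{dyadic} with $a=1+s$ and $b=N+\sigma-s$, where $s>0$ is so small that $m^s\varepsilon^\sigma\to0$. This gives
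\begin{equation}\label{wf}
\int_{\out}\frac{wf}{mD}\le Cm^s\varepsilon^{N-2+\sigma}=o(\varepsilon^{N-2}).
\end{equation}
In particular, $\mathcal P_3=o(\varepsilon^{N-2})$.

Consider the part of $\mathcal P_4$ in which $x$ or $y$ lies in $\out$. The kernel $k$ is symmetric. In case (b) we have $|k(x,y)|\le C/(mD(x))$, as one sees by distinguishing whether $|x-y|\le D(x)/2$ or not. So \eqref{wf} applies. In case (a), $k$ is bounded and vanishes unless one of the points lies in $\supp\chi$, where $mD\asymp1$. So \eqref{wf} covers everything except the pairs with one point in $\Omega_i$ and the other in $\out$. These contribute at most
$$
C\int_{\out}(I\ast U_i^p)W_0^p\le C\varepsilon^Nm^N\int_{\out}(mD)^{-\mu}(m\rho)^{-(N-3)p}\le C\varepsilon^N,
$$
because $\mu>1$ and $\mu+(N-3)p=2N-p>N$.

On $\Omega_j\times\Omega_{j'}$ the kernel vanishes unless exactly one of $j,j'$ is in $A$. For such a pair, $k(x,y)|x-y|^{-\mu}$ is bounded by $Cm^\mu\alpha_{jj'}$ and its gradient by $Cm^{\mu+1}\alpha_{jj'}$, where
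$$
\alpha_{jj'}=|j-j'|^{-\mu}\ \text{ in case (a)},\qquad \alpha_{jj'}=|j-j'|^{-\mu-1}\ \text{ in case (b)}.
$$
The number of such pairs with $|j-j'|=l$ is at most $C$ in case (a) and at most $Cl$ in case (b). Hence $\sum\alpha_{jj'}\le C$. By \eqref{uest}, the measure $\delta_j^{-\mu/2}f\one_{\Omega_j}dx$ has mass $M+o(1)$, where $M=\int U^p$. All but $o(1)$ of this mass lies within distance $o(1/m)$ of $z_j$. Therefore
$$
\mathcal P_4=\frac{\mu M^2}p\sum_{j<j'}k(z_j,z_{j'})\frac{(\delta_j\delta_{j'})^{\mu/2}}{|z_j-z_{j'}|^\mu}+o(\varepsilon^n).
$$
For $j\in A$ and $j'\notin A$, the value $k(z_j,z_{j'})$ is $-\frac12$ in case (a) and $\frac{e\cdot(z_j-z_{j'})}{m|z_j-z_{j'}|^2}$ in case (b). So the main term is the derivative of
\begin{equation}\label{int2}
-\frac{M^2}p\sum_{i<j}\frac{(\delta_i\delta_j)^{\mu/2}}{|z_i-z_j|^\mu}.
\end{equation}

By the same count of pairs, the derivatives of \eqref{int1} and \eqref{int2} are $O(\varepsilon^{N-2})$ and $O(\varepsilon^\mu)$ respectively. If $\mu\ne N-2$, the one with the larger exponent is $o(\varepsilon^n)$. If $\mu=N-2$, the two add up. This defines $B_2>0$ and completes the proof.
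\end{proof}

\noindent{\bf Proof of Proposition \ref{sharp}.}
In the annulus $\{d/2<|x-z|<5d/2\}$ we have $u\asymp\delta^\nu d^{2-N}$. There, the part of $w=I\ast u^p$ generated by $B(z,3d)$ is comparable to $\delta^{\mu/2}d^{-\mu}$, and the remaining part varies by at most a constant factor. So $F(u)$ is comparable to a constant in the annulus. Testing \eqref{eq} with a bump function supported there gives $F(u)\le Cu/d^2$. Hence $|\nabla u|\le Cu/d$ for $d\le|x-z|\le2d$.

Apply Lemma \ref{poho} with $X=x-z$ and a nonincreasing function $\chi$ of $|x-z|$ that equals $1$ in $B(z,d)$ and $0$ outside $B(z,2d)$. Then $|\mathcal P_1|+|\mathcal P_3|\le C(\delta/d)^{N-2}$ and $|\mathcal P_2|\le C\delta^2\ell(\delta)$. Moreover,
$$
k(x,y)=\big(\chi(x)-\chi(y)\big)\frac{|x-z|^2-|y-z|^2}{2|x-y|^2}\le0,
$$
and $k\le-c$ on $B(z,\delta)\times B(z',\delta)$. Thus $\mathcal P_4\le-c(\delta/d)^\mu$. Since the four terms add up to zero, the result follows. \hfill$\Box$

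\section{The reduced problem and proofs of the main results}

Let $V_0$ and $\gamma$ be as in $(G)$. Then $\gamma\in C^3$ and $V_0(\gamma)|\gamma'|^2=L^2$, where $L$ is the length of $\gamma$. The normal bundle of $\gamma$ is orientable, hence trivial. So there is a $1$-periodic $C^2$ matrix function $\mathsf R(s)$ with $\mathsf Re_1=\gamma'$ and $\mathsf R^T\mathsf R=|\gamma'|^2\mathrm{Id}$. We split vectors as $\xi=(\xi^1,\xi^\perp)\in\R\times\R^{N-1}$. We write $\av=\frac1m\sum_{j\in\Z_m}$ and $\zeta=\sum_{l\ge1}l^{-n}$.

Let
$$
Y=\big\{y=(a_j,\xi_j)_{j\in\Z_m}\in(\R\times\R^N)^m:\ \av a=\av\xi^1=0\big\}.
$$
For $y\in Y$ put $\beta_j=m(\xi_{j+1}-\xi_j)$ and $|y|_j=(a_j^2+|\xi_j|^2+|\beta_j|^2)^{1/2}$, and define
$$
\|y\|_\infty=\max_j|y|_j,\qquad \|y\|_1=\av|y|_j,\qquad \|y\|_2^2=\langle y,y\rangle=\av|y|_j^2 .
$$
Note that $\max_j|\xi_j|\le C\|y\|_1$. For a linear form $g$ on $Y$, let $\|g\|'=\sup\{|g(y)|:\|y\|_1\le1\}$.

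We parametrize the chains near $\gamma$ by $(s,t,y)\in\R\times(0,\infty)\times Y$, setting
\begin{equation}\label{param}
s_j=s+\frac jm,\qquad z_j=\gamma(s_j)+\mathsf R(s_j)\xi_j,\qquad \delta_j=\frac{L\,e^{a_j}}{\sqrt{V_0(z_j)}}\,\delta,\qquad\delta=\delta(m,t).
\end{equation}
Let $t_0=n\zeta B_2/(2B_1L^2)$. Since $\gamma$ is embedded, \eqref{chain} holds with a fixed $K$ whenever $\|y\|_\infty$ and $|t-t_0|$ are below a fixed small constant. The map $(s,t,y)\mapsto\bq$ then has invertible differential. Indeed, $\mathsf R(s_j)^{-1}\partial_sz_j=e_1+O(\|y\|_\infty)$, so $s$ and $t$ supply the two directions excluded from $Y$. It is therefore enough to find a critical point of $\Phi$ as a function of $(s,t,y)$.

The normalized geodesic energy of a curve $\gamma+\mathsf R\xi$ is $\int_0^1\mathscr L(s,\xi,\xi')\,ds$, where
$$
\mathscr L(s,\xi,\beta)=L^{-2}V_0(\gamma+\mathsf R\xi)\,|\gamma'+\mathsf R'\xi+\mathsf R\beta|^2 .
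$$
We have $\partial_\beta\mathscr L(s,0,0)=2e_1$, so the Euler--Lagrange equation gives $\partial_\xi\mathscr L(s,0,0)=0$. Thus
\begin{equation}\label{lagr}
\mathscr L=1+2\beta^1+\mathfrak q_s(\xi,\beta)+o(|\xi|^2+|\beta|^2),\qquad \mathfrak q_s(\xi,\beta)=|\beta|^2+\xi\cdot C_1(s)\beta+\xi\cdot C_2(s)\xi,
\end{equation}
with periodic matrices $C_1\in C^1$ and $C_2\in C^0$. The second variation of the energy splits into its tangential and normal parts:
\begin{equation}\label{index}
\int_0^1\mathfrak q_s(\xi,\xi')\,ds=\int_0^1\big((\xi^1)'\big)^2ds+\mathcal I(\xi^\perp).
\end{equation}
The kernel of the index form $\mathcal I$ on periodic $H^1$ functions consists of the periodic normal Jacobi fields. It is trivial by $(G)$.

Define averaging operators by $(E_la)_j=\frac12(a_j+a_{j+l})$ and $(M_l\beta)_j=\frac1l\sum_{i=0}^{l-1}\beta_{j+i}$. Let $Q_s=Q^0+Q^1_s$, where
\begin{align*}
Q^0(y)&=n\sum_{l\ge1}l^{-n}\av\Big[2a^2-n(E_la-M_l\beta^1)^2-(M_l\beta^1)^2+|M_l\beta^\perp|^2\Big],\\
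Q_s^1(y)&=n\sum_{l\ge1}l^{-n}\av\Big[\xi_j\cdot C_1(s_j)(M_l\beta)_j+\xi_j\cdot C_{2,m}(s_j)\xi_j\Big].
\end{align*}
Here $C_{2,m}$ is smooth and periodic with $|C_{2,m}-C_2|\le1/m$, so that $Q_s$ is $C^1$ in $s$. We use the same letters for the associated symmetric bilinear forms. Finally, put
$$
g_0=\frac{\delta\,\partial_\delta\Phi}{B_2m\varepsilon^n},\qquad g=\frac{d_y\Phi}{B_2m\varepsilon^n},
$$
where $\partial_\delta$ is taken in \eqref{param} with $s$ and $y$ fixed.

\begin{lem}\label{expand}
Let $\|V-V_0\|_{C^1(\mathcal O)}\le\eta$, $|t-t_0|\le\varrho$ and $\|y\|_\infty\le2\varrho$, with $\varrho$ small. Then
$$
\big|g_0-n\zeta(t/t_0-1)\big|+\|g-Q_s(y,\cdot)\|'\le\varrho\,\varpi(\varrho)+C\eta+o(1),
$$
where $\varpi(\varrho)\to0$ as $\varrho\to0$, and $\varpi$ and $C$ do not depend on $V$ or $m$.
\end{lem}

\begin{proof}
For a variation $\tilde y$ of $y$, the sum in Proposition \ref{gradient} is at most $Cm\|\tilde y\|_1$. For $\delta\partial_\delta$ it equals $m$. So, at the cost $C\eta+o(1)$, we may replace $\Phi$ by $\Phi_0$ and $V$ by $V_0$. Using \eqref{balance} and $\xi_{j+l}=\xi_j+\frac lm(M_l\beta)_j$, we then have
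\begin{equation}\label{Psi}
\frac{\Phi_0}{B_2m\varepsilon^n}=\frac{n\zeta t}{2t_0}\av e^{2a}-\Psi(y),\qquad
\Psi(y)=\sum_{1\le l\le m/2}l^{-n}\av\mathcal E\Big(s_j,\frac lm;(E_la)_j,\xi_j,(M_l\beta)_j\Big),
\end{equation}
where a term with $l=m/2$ has weight $\frac12$, and
$$
\mathcal E(s,h;\alpha,\xi,\beta)=\Big(\frac{L\,h\,e^\alpha}{(V_0(x_0)V_0(x_h))^{1/4}|x_h-x_0|}\Big)^n,\qquad x_h=\gamma(s+h)+\mathsf R(s+h)(\xi+h\beta).
$$
The corresponding value of $g_0$ is $n\zeta(t/t_0)\av e^{2a}-n\Psi(y)$.

Since $\gamma$ is embedded, $\mathcal E$ and its first two derivatives in $(\alpha,\xi,\beta)$ are bounded and uniformly continuous for $0\le h\le\frac12$ and small $(\alpha,\xi,\beta)$. At $h=0$ we have $\mathcal E=e^{n\alpha}\mathscr L^{-n/2}$. By \eqref{lagr}, its Taylor polynomial of order two is
$$
1+n(\alpha-\beta^1)+\frac n2\Big(n(\alpha-\beta^1)^2+2(\beta^1)^2-\mathfrak q_s(\xi,\beta)\Big).
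$$
The operators $E_l$ and $M_l$ have norm at most $1$ in $\ell^1$ and in $\ell^\infty$, and $\sum l^{-n}<\infty$. Hence replacing $l/m$ by $0$ in \eqref{Psi}, and summing over all $l\ge1$, changes $\Psi$ by $o(1)$ and $d\Psi$ by $o(1)$ in the norm $\|\cdot\|'$. The linear terms then disappear, because $\av E_la=\av M_l\beta^1=0$. So $\Psi=\zeta+O(\varrho^2)+o(1)$ and $\av e^{2a}=1+O(\varrho^2)$, which proves the estimate for $g_0$. The Hessian of the modified function \eqref{Psi} at $y=0$, $t=t_0$ is $Q_s$, up to the replacement of $C_2$ by $C_{2,m}$. Taylor's formula for the first derivatives of $\mathcal E$ and of $e^{2a}$ now gives the estimate for $g$.
\end{proof}

We can write $Q^0(y,\tilde y)=\av\big[\mathcal K(a,\beta)\cdot(\tilde a,\tilde\beta)\big]$. Here $\mathcal K$ is a symmetric convolution operator on $\R^{N+1}$-valued sequences indexed by $\Z$. Its kernel is summable and independent of $m$. The next lemma says that the straight chain has no resonance at any wavelength.

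\begin{lem}\label{symbol}
For every real $\lambda$, the operator $\mathcal K-i\lambda$ has an inverse given by a summable kernel, whose $\ell^1$ norm is locally bounded in $\lambda$.
\end{lem}

\begin{proof}
By Wiener's lemma and the continuity of inversion, it suffices to show that the Hermitian symbol of $\mathcal K$ is invertible at each frequency $2\varphi$, $|\varphi|\le\pi/2$. The symbols of $E_l$ and $M_l$ are
$$
\widehat E_l=e^{il\varphi}\cos l\varphi,\qquad \widehat M_l=e^{i(l-1)\varphi}\frac{\sin l\varphi}{l\sin\varphi}.
$$
On the components $\beta^\perp$ the symbol is at least $n$, since $\widehat M_1=1$. On the components $(a,\beta^1)$ it is $n$ times the Hermitian form
$$
\mathfrak h(a,b)=\sum_{l\ge1}l^{-n}\Big[2|a|^2-n|\widehat E_la-\widehat M_lb|^2-|\widehat M_lb|^2\Big]\quad\text{on }\mathbb C^2 .
$$
Clearly $\mathfrak h(0,1)<0$, so it is enough to find a positive direction.

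Let $\theta=\frac n{n+1}$ and $x_l=\cos l\varphi-\cos\varphi\,\frac{\sin l\varphi}{l\sin\varphi}$. Expanding the squares gives
$$
\mathfrak h(1,\theta e^{i\varphi}\cos\varphi)=\sum_{l\ge1}l^{-n}\big[2-\theta\cos^2l\varphi-n\theta x_l^2\big].
$$
We have $x_1=0$, and $x_l^2\le\frac32$ for all $l$. Indeed, if $l|\varphi|\le\pi/2$, then $x_l$ is a difference of two numbers in $[0,1]$. Otherwise the Cauchy--Schwarz inequality gives $x_l^2\le1+l^{-2}\cot^2\varphi\le1+4/\pi^2$. Since $n\ge2$, we also have
$$
\frac{n\theta}{2-\theta}=\frac{n^2}{n+2}\le n-1,\qquad \zeta-1\le2^{2-n}\Big(\frac{\pi^2}6-1\Big)\le\frac23\,2^{2-n}.
$$
Therefore
$$
\frac{\mathfrak h(1,\theta e^{i\varphi}\cos\varphi)}{2-\theta}\ge\zeta-\frac32(n-1)(\zeta-1)\ge1-\Big(n-\frac53\Big)2^{2-n}>0 .
$$
This proves the lemma.
\end{proof}

Let $\mathcal A_s$ be the symmetric operator on $Y$ defined by $\langle\mathcal A_sy,\tilde y\rangle=Q_s(y,\tilde y)$. Let $P_s^+$ and $P_s^-$ be its spectral projections for the positive and the negative eigenvalues.

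\begin{lem}\label{split}
For large $m$, all $s\in\R$ and all $y\in Y$,
$$
\|y\|_\infty\le C\|Q_s(y,\cdot)\|',\qquad \|P_s^\pm y\|_\infty\le C\|y\|_\infty .
$$
The projections $P_s^\pm$ are $C^1$ and $1$-periodic in $s$.
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that for bounded real $\lambda$ and for $y$ in the complexification of $Y$,
\begin{equation}\label{elliptic}
\|y\|_\infty\le C\Big(\|Q_s(y,\cdot)-i\lambda\langle y,\cdot\rangle\|'+\max_j|\xi_j|\Big).
\end{equation}
We have $|Q^1_s(y,\tilde y)|\le C\max_j|\xi_j|\,\|\tilde y\|_1$. For the term $\av[\tilde\xi\cdot C_1M_l\beta]$ this follows by summation by parts, since $C_1$ is Lipschitz. For the other terms it is immediate. So $f=(\mathcal K-i\lambda)(a,\beta)$ has the property that $|\av[f\cdot(\tilde a,\tilde\beta)]|$ is at most $\|\tilde y\|_1$ times the right side of \eqref{elliptic}.

Every sequence $(\tilde a,\tilde\beta)$ of mean zero comes from some $\tilde y\in Y$ with $\|\tilde y\|_1\le C\av|(\tilde a,\tilde\beta)|$. Also $f$ has mean zero, because $(a,\beta)$ does. Hence $\max_j|f_j|$ is bounded by the right side of \eqref{elliptic}, and Lemma \ref{symbol} proves the claim.

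The same argument, with the identity in place of $\mathcal K-i\lambda$, gives $\|y\|_\infty\le C(\|\langle y,\cdot\rangle\|'+\max_j|\xi_j|)$. Since $\max_j|\xi_j|\le C\|y\|_2\le C\|\langle y,\cdot\rangle\|'$, we obtain
\begin{equation}\label{equiv}
\|y\|_\infty\asymp\|\langle y,\cdot\rangle\|' .
\end{equation}

\emph{Step 2.} Suppose that $\|y\|_\infty=1$ and $\|Q_s(y,\cdot)\|'\to0$ along a sequence $m\to\infty$, where $s$ may depend on $m$. Regard $a$ as a piecewise constant function and $\xi$ as a piecewise affine function on $\R/\Z$, with nodes $s_j$. Along a subsequence, $\xi\to\xi_\infty$ uniformly and $(a,\beta)\to(a_\infty,\xi_\infty')$ weakly-$*$ in $L^\infty$. For fixed $l$, $(E_la,M_l\beta)$ has the same weak limit.

Test with samples of smooth functions, corrected by constants $o(1)$ so as to lie in $Y$. By \eqref{index}, $(a_\infty,\xi_\infty)$ is in the kernel of the form
$$
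\int_0^1\Big[2a^2-n\big(a-(\xi^1)'\big)^2-\big((\xi^1)'\big)^2\Big]ds+\mathcal I(\xi^\perp)\qquad\text{on }\Big\{\int a=\int\xi^1=0\Big\}.
$$
Hence $\xi_\infty^\perp=0$. The quadratic form in brackets has constant coefficients and determinant $-(n+2)\neq0$. So $a_\infty$ and $(\xi_\infty^1)'$ are constant, and they vanish because they have mean zero. Thus $\xi_\infty=0$, which contradicts \eqref{elliptic} with $\lambda=0$. This proves the first inequality.

\emph{Step 3.} By \eqref{equiv} and Step 2, $\mathcal A_s$ and $\mathcal A_s^{-1}$ have norm at most some constant $C_0$ with respect to $\|\cdot\|_\infty$. So the eigenvalues of $\mathcal A_s$ have modulus in $[C_0^{-1},C_0]$. Since $\mathcal A_s$ is symmetric, for real $\lambda$ we get
$$
\max_j|\xi_j|\le C\|y\|_2\le C\|(\mathcal A_s-i\lambda)y\|_2\le C\|(\mathcal A_s-i\lambda)y\|_\infty .
$$
By \eqref{elliptic}, the resolvent is therefore uniformly bounded with respect to $\|\cdot\|_\infty$ on the segment $[-2iC_0,2iC_0]$. On the circle of radius $2C_0$ it is bounded by the Neumann series. The projections $P_s^\pm$ are the Riesz integrals of the resolvent over the boundaries of the two half-discs, and the remaining assertions follow.
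\end{proof}

\noindent{\bf Proof of Theorems \ref{precise} and \ref{main}.}
Put $v_0=t_0g_0/(n\zeta)$, and define $v\in Y$ by $Q_s(v,\cdot)=g$. Both are continuous functions of $(s,t,y)$. Write
$$
y^+=P_s^+y,\qquad y^-=(t-t_0,P_s^-y),
$$
with the norms $\|y^+\|=\|P_s^+y\|_\infty$ and $\|y^-\|=\max\{|t-t_0|,\|P^-_sy\|_\infty\}$. Let
$$
\mathcal N=\{(s,t,y):\ s\in\R,\ \|y^+\|\le\varrho,\ \|y^-\|\le\varrho\}.
$$
Choose $\varrho$ small, then $\eta$ small, and then $m$ large. By Lemmas \ref{expand} and \ref{split},
\begin{equation}\label{close}
|v_0-(t-t_0)|\le\varrho/4,\qquad\|P_s^\pm(v-y)\|_\infty\le\varrho/4\qquad\text{in }\mathcal N .
\end{equation}

Fix $m$ and suppose that $\Phi$ has no critical point in $\mathcal N$. For $\lambda>0$ consider the vector field
$$
\dot s=-\lambda\,\partial_s\Phi,\qquad \dot t=v_0,\qquad \dot y=P_s^-v-P_s^+v .
$$
The derivative of $\Phi$ along it is
$$
-\lambda(\partial_s\Phi)^2+v_0\,\partial_t\Phi+B_2m\varepsilon^n\big(Q_s(P_s^-v)-Q_s(P_s^+v)\big).
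$$
Since $\partial_t\delta(m,t)<0$, $\partial_t\Phi$ is a negative multiple of $v_0$. So this derivative is strictly negative in $\mathcal N$.

The set $\mathcal N$ is compact modulo $s\mapsto s+1$. Take $\lambda$ so small that $\|\dot s\,(\partial_sP_s^\pm)y\|_\infty\le\varrho/8$ in $\mathcal N$. Then approximate the field uniformly by a smooth one, periodic in $s$ and defined near $\mathcal N$. By \eqref{close}, the resulting flow satisfies, in $\mathcal N$,
$$
\dot\Phi\le-c_m<0,\qquad \|\dot y^++y^+\|\le\varrho/2,\qquad \|\dot y^--y^-\|\le\varrho/2 .
$$
By the first inequality, every orbit leaves $\mathcal N$ in finite time. By the second, $\|y^+\|$ strictly decreases wherever it equals $\varrho$. By the third, an orbit leaves $\mathcal N$ immediately wherever $\|y^-\|=\varrho$. So the exit time is the first time at which $\|y^-\|=\varrho$, and it depends continuously on the initial point.

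The spaces $Y_s^-=\R\times P_s^-Y$ form a vector bundle over $\R$. Hence there is a continuous family of isomorphisms $\iota_s:Y_s^-\to Y_0^-$ with $\iota_0=\mathrm{Id}$. Start from a point of the closed ball $\{s=0,\ y^+=0,\ \|y^-\|\le\varrho\}$, follow the flow to its exit point, and map that point to $\varrho\,\iota_sy^-/\|\iota_sy^-\|$. This is a continuous retraction of a finite dimensional ball onto its boundary, which contradicts Brouwer's theorem.

Therefore $\Phi$ has a critical point in $\mathcal N$. Lemma \ref{reduced} and \eqref{uest} give a solution with the stated properties. If $V=V_0$, the argument works for every small $\varrho$ once $m$ is large. We may then take $\varrho=\varrho_m\to0$, and \eqref{param} gives the last assertion of Theorem \ref{precise}, with $t_m\to t_0$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{axi}.}
For $(r,x'')\in\overline{\mathcal D}$ and $t\in[t_1,t_2]$, consider the configurations
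$$
z_j=\Big(r\cos\frac{2\pi j}m,\ r\sin\frac{2\pi j}m,\ x''\Big),\qquad\delta_j=r\delta,\qquad\delta=\delta(m,t).
$$
They are chains for a suitable $K$. The dihedral group acts orthogonally on $\mathcal C_m$, by rotations and reflections of $x'$ together with the corresponding relabelling of the indices. By the uniqueness in Lemma \ref{nonlinear}, $\Phi$ is invariant. The chains above locally parametrize the fixed points of this action. So a critical point of $\Phi$ with respect to $(r,x'',t)$ is a critical point in $\mathcal C_m$.

For these chains, the interaction term of $\Phi_0$ is $-\frac12B_2m\varepsilon^n\sum_{l=1}^{m-1}(2m\sin\frac{\pi l}m)^{-n}$, which does not depend on $(r,x'')$. Proposition \ref{gradient} gives
$$
\frac1{m\varepsilon^n}\big(\nabla_{r,x''}\Phi,\ \delta\partial_\delta\Phi\big)=\Big(B_1t\,\nabla(r^2V),\ 2B_1t\,r^2V-nB_2\zeta(2\pi)^{-n}\Big)+o(1).
$$
Choose $t_1$ small and $t_2$ large, so that on $\overline{\mathcal D}$ the last component of the limit is negative at $t_1$ and positive at $t_2$. The degree of the limit map on $\mathcal D\times(t_1,t_2)$ is then $\deg(\nabla(r^2V),\mathcal D,0)\ne0$. So $\Phi$ has a critical point for every large $m$, and Lemma \ref{reduced} applies. \hfill$\Box$

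\medskip
\noindent{\bf Proof of Corollary \ref{generic}.}
By Theorem \ref{main}, it suffices to show that the potentials satisfying $(G)$ are dense in $\mathcal V$. Let $V\in\mathcal V$ and $\eta>0$. After mollifying and adding a small constant, we may assume that $V$ is smooth and $\inf V>0$. Choose $R$ so large that $|\nabla V|+2V/R\le\eta$ on the circle $\{r=R,\ x''=0\}$. Near this circle, use as coordinates the polar angle $\theta$ of $x'$ and $\xi=(r-R,x'')\in\R^{N-1}$. With $\chi_1$ as in Section 4, set
$$
V_0=V+\chi_1(|\xi|/\varrho)\big(e(\theta)\cdot\xi+\lambda|\xi|^2\big),\qquad e(\theta)=-R^{-2}\,\nabla_\xi(r^2V)\big|_{\xi=0}.
$$
Then $|e|\le\eta$, and $f=r^2V_0$ satisfies $\nabla_\xi f=0$ on the circle. Fix $\lambda$ so large that $D^2_\xi f$ is positive definite there. This choice does not depend on $\varrho$. For small $\varrho$ we have $V_0>0$, $V_0\in\mathcal V$ and $\|V_0-V\|_{C^1}\le C\eta$, with $C$ depending only on $\chi_1$.

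In the metric $V_0|dx|^2$, a graph $\xi=\xi(\theta)$ has length $\int_0^{2\pi}f^{1/2}(1+|\xi'|^2/r^2)^{1/2}d\theta$. The first variation vanishes at $\xi=0$. The second variation there is
$$
\int_0^{2\pi}f^{1/2}\Big(\frac{|\xi'|^2}{R^2}+\frac{D_\xi^2f(\xi,\xi)}{2f}\Big)d\theta,
$$
which is positive definite. So the circle is a simple nondegenerate closed geodesic. \hfill$\Box$

\begin{rem}\label{remlocal}
Theorems \ref{main} and \ref{axi} and Corollary \ref{generic} also hold for the local equation \eqref{local}, for all $N\ge4$. Take $F(u)=|u|^{4/(N-2)}u$, $n=N-2$ and $\sigma=2-\frac{4\tau}{N-2}$. Then Lemma \ref{sums}(ii) follows directly from (i), part (iv) is not needed, and Lemma \ref{nondeg} is classical \cite{BE}. Section 3 applies in the form given for $\mu\le4$, since $F$ is $C^{1,\alpha}$ on bounded intervals. In Lemma \ref{poho}, $\mathcal P_3+\mathcal P_4$ is replaced by $-\frac{N-2}{2N}\int F(u)u\,X\cdot\nabla\chi$, which is estimated as in \eqref{wf}. Section 5 is unchanged.
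\end{rem}

\end{document}
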